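\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\uu}{\mathbf u}
\newcommand{\xx}{\mathbf x}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\pr}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Critical exponent of fixed points of primitive morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every real algebraic number greater than 1 is the critical exponent of a fixed point of a primitive morphism.
This is the converse of a theorem of Krieger [TCS 2007].
For a number greater than 2 of degree $d$, we use at most $d+9$ letters, while $d$ letters are necessary.
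We also show that computing the critical exponent of such a fixed point is equivalent to the Positivity Problem for linear recurrence sequences.
So is deciding whether it avoids $\alpha$-powers, for every fixed rational $\alpha>1$ that is not an integer.
\end{abstract}

\section{Introduction}\label{sec:intro}
We ask how the critical exponent of a pure morphic word is constrained by the morphism that generates it.
The Thue--Morse word has critical exponent $2$ and the Fibonacci word has critical exponent $\frac{5+\sqrt5}2$~\cite{MP}.
Krieger and Shallit~\cite{KS} show that every real number greater than 1 is the critical exponent of some infinite word.
For a fixed point of a non-erasing morphism over $k$ letters, Krieger~\cite{Kr07,Kr08} shows that the critical exponent is infinite or algebraic of degree at most $k$. Under additional conditions, her proof gives an algorithm to compute it.
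This work leaves two problems open.
Which algebraic numbers occur? Can the critical exponent always be computed?

We settle the first problem: all real algebraic numbers $\alpha>1$ occur, already for primitive morphisms.
Table~\ref{tab1} gives the size of our alphabet, which is optimal up to a constant factor, and up to an additive constant when $\alpha$ stays away from 1.
For primitive morphisms, we show that the second problem is equivalent to the Positivity Problem, which asks whether a linear recurrence sequence is non-negative.
The decidability of this problem is a long-standing open question, and we do not resolve it.
The equivalence contrasts with two known algorithms.
Schaeffer and Shallit~\cite{SS} compute the critical exponent of automatic words, and Mignosi and S\'e\'ebold~\cite{MS} decide whether a pure morphic word avoids $\alpha$-powers when $\alpha$ is an integer.

\begin{table}[!htb]
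\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
range of $\alpha$ & letters needed & letters used\\
\hline
$\alpha>2$ & $\max\{d,2\}$ & $d+9$\\
\hline
$\frac74<\alpha\le2$ & $\max\{d,2\}$ & $d+13$\\
\hline
$\frac75<\alpha\le\frac74$ & $\max\{d,3\}$ & $d+17$\\
\hline
$\frac54<\alpha\le\frac75$ & $\max\{d,4\}$ & $d+21$\\
\hline
$1<\alpha\le\frac54$ & $\max\{d,\lfloor\frac1{\alpha-1}\rfloor+1\}$ & $d+4\lfloor\frac1{\alpha-1}\rfloor+9$\\
\hline
\end{tabular}
\caption{Lower and upper bounds on the least alphabet of a primitive morphism whose fixed point has a given critical exponent $\alpha$ of degree $d$.}\label{tab1}
\end{table}

Our starting point is the method used by Dvo\v{r}\'akov\'a, Ochem, and Opo\v{c}ensk\'a~\cite{DOO} to compute the critical exponents $\frac52$ and $\frac{28}{11}$ of two binary morphic words.
Using synchronization points, they sort the long bispecial factors into four families.
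In each family, the lengths of the factors and of their return words satisfy linear recurrences, so that a bound on the critical exponent becomes a few inequalities between recurrence sequences.
Related descriptions of repetitions and of bispecial factors are due to Krieger~\cite{Kr07} and Klouda~\cite{Kl}.
We run this method backwards.
Given a recurrence, we build a morphism in which one family follows that recurrence and all other families have smaller exponents.

Two further ideas are borrowed.
A recurrence with signed coefficients can be encoded in a non-negative matrix by adding a dominant part; this is classical for D0L growth functions~\cite{SaSo} and is also used for Markov chains~\cite{AAOW,Va}.
Approximating an algebraic number by ratios of consecutive terms of a recurrence is Bernoulli's method.

\section{Preliminaries}\label{sec:pre}
We write $|w|$ for the length of a word $w$ and $|w|_y$ for the number of occurrences of the letter $y$ in $w$. The numbers $|w|_y$ form the \emph{Parikh vector} of $w$.
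A morphism $\theta$ is \emph{primitive} if, for some $n$, every letter occurs in $\theta^n(y)$ for every letter $y$.
A fixed point $\theta^\omega(y)$ is given to an algorithm as the pair $(\theta,y)$.

A word of length $\ell$ with period $P$ is a \emph{repetition} with \emph{exponent} $\ell/P$.
A word is \emph{$\alpha$-free} (resp. \emph{$\alpha^+$-free}) if all its repetitions have exponent less than $\alpha$ (resp. at most $\alpha$).
The \emph{critical exponent} $E(\uu)$ of an infinite word $\uu$ is the supremum of the exponents of its repetitions.
When $E(\uu)$ is finite, the \emph{asymptotic critical exponent} $E^*(\uu)$ is their upper limit as the period tends to infinity.

By Dejean's theorem~\cite{De,CR,Rao}, the least critical exponent of an infinite word over $K\ge2$ letters exists and equals $\RT(K)$, where $\RT(2)=2$, $\RT(3)=\frac74$, $\RT(4)=\frac75$, and $\RT(K)=\frac K{K-1}$ for $K\ge5$.
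For $\alpha>1$, we set
$$K(\alpha)=\min\{K\ge2:\RT(K)<\alpha\}.$$
A \emph{de Bruijn word} of order $h$ is a binary word that contains each binary word of length $h$ exactly once. It exists for every $h$, and its length is at least $2^h$.

A \emph{linear recurrence sequence} (LRS) of \emph{order} $s$ is a sequence of integers such that $a_{n+s}=c_1a_{n+s-1}+\dots+c_sa_n$ for all $n\ge0$, with integers $c_i$.
The \emph{Positivity Problem} asks whether a given LRS satisfies $a_n\ge0$ for all $n$.
Ouaknine and Worrell~\cite{OW} prove that it is decidable up to order 5. They also show that an algorithm for order 6 would solve open problems in Diophantine approximation.
LRS are effectively closed under sums, products, shifts, and interleaving.
Suppose that the characteristic polynomial has a \emph{dominant root} $\lambda$, that is, a simple positive root larger than the moduli of the other roots. Then the closed form of $a_n$ yields an algebraic number $c$ and rationals $C$ and $0<\lambda'<\lambda$, all computable, such that
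\begin{equation}\label{eq:closed}
|a_n-c\lambda^n|\le C\lambda'^{\,n}\quad\text{for all }n.
\end{equation}

Let $\uu$ be a right-infinite or bi-infinite word with letters $u_i$.
A \emph{repeat} with \emph{period} $P\ge1$ is a maximal non-empty interval $I$ of positions such that $u_i=u_{i+P}$ for all $i\in I$.
Its \emph{border} $e$ is the factor at the positions of $I$, and its \emph{exponent} is $1+|e|/P$.
Its \emph{root} $r$ is a factor of length $P$ starting in $I$; the Parikh vector of $r$ does not depend on this choice.
If $I$ is finite and does not start $\uu$, then the two occurrences of $e$ are preceded by distinct letters and followed by distinct letters. So $e$ is bispecial, and the word between their starting points is a product of return words to $e$.
A finite repeat gives a repetition with the same period and exponent, and every repetition with exponent greater than 1 extends to a repeat with the same period.
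Hence $E(\uu)$ and $E^*(\uu)$ can be read from the repeats. This is the formula of~\cite{DDP} that is used in~\cite{DOO}, except that we do not select the shortest return word.

Now suppose that $\uu=\theta(\uu)$ and $|\theta(y)|\ge2$ for every letter $y$.
Then $\uu$ is cut into \emph{blocks} $\theta(u_i)$. Let $f(i)$ be the position where the block $\theta(u_i)$ starts.
For a repeat $I$ with period $P$, the number $f(i+P)-f(i)=|\theta(r)|$ does not depend on $i\in I$.
The \emph{image} of $I$ is the repeat with period $|\theta(r)|$ that contains the blocks $\theta(u_i)$, $i\in I$.
Its root has the Parikh vector of $\theta(r)$ and its border has the form $p\,\theta(e)\,p'$.

Let $e_n$ and $P_n$ be the border and the period of the $n$-th image, and let $\Lambda_i=\max_y|\theta^i(y)|$. If the added words $p,p'$ have length at most $C$ at every step, then
\begin{equation}\label{eq:image}
P_n=|\theta^n(r)|\qquad\text{and}\qquad|\theta^n(e)|\le|e_n|\le|\theta^n(e)|+2C\sum_{i<n}\Lambda_i.
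\end{equation}

\begin{lemma}\label{lem:pre}
Let $I$ be a repeat with period $P$ that meets the block $\theta(u_i)$. If $f(i)+P=f(i')$ and $u_{i'}=u_i$, then $I$ is the image of the repeat with period $i'-i\le P/2$ that contains $i$.
\end{lemma}
\begin{proof}
That image has period $P$ and contains the block $\theta(u_i)$. Two repeats with the same period that intersect are equal.
\end{proof}

\section{Algebraic values, decidability, and alphabet size}\label{sec:main}
\subsection{General result}
\begin{theorem}\label{thm:values}
A real number $\alpha$ is the critical exponent of a fixed point of a primitive morphism if and only if $\alpha$ is algebraic and $\alpha>1$.
If $\alpha$ has degree $d$, then the morphism needs at least $\max\{d,K(\alpha)-1\}$ letters, and there is one over at most $d+4K(\alpha)+1$ letters whose fixed point $\uu$ satisfies $E(\uu)=E^*(\uu)=\alpha$.
\end{theorem}
\begin{proof}
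The necessary conditions follow from Krieger's theorem quoted in the introduction and from Dejean's theorem.
For irrational $\alpha$, the construction is Theorem~\ref{thm:irr}.
For rational $\alpha$ that is not an integer, apply Theorem~\ref{thm:rat} to the zero sequence, with $s=1$.

For an integer $\alpha\ge2$, take the primitive morphism $i\mapsto i(i+1)\cdots(i+b-1)$ over $\mathbb Z/m\mathbb Z$, with $m=4$ and $b=2\alpha$.
By~\cite{BBGL}, its fixed point has critical exponent $2b/m$ whenever $b\ge m$ and $m\nmid b-1$. Since the morphism is uniform, it maps a repetition to a repetition with the same exponent and a longer period. So $E^*=E=\alpha$.
\end{proof}

\begin{theorem}\label{thm:decide}
Let $\uu$ range over the fixed points of primitive morphisms.
\begin{enumerate}[label=(\alph*)]
\item Fix a rational $\alpha>1$ that is not an integer. Deciding whether $\uu$ is $\alpha^+$-free is many-one equivalent to the Positivity Problem. The same holds for $\alpha$-freeness.
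\item Computing $E(\uu)$ is Turing equivalent to the Positivity Problem.
\item Over at most 5 letters, $\alpha^+$-freeness and $\alpha$-freeness of $\uu$ are decidable for every rational $\alpha>1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The reductions from the Positivity Problem follow from Theorem~\ref{thm:rat}. For $\alpha$-freeness, we apply that theorem to $(a_n+1)$.
The converse reductions and item (c) are proved in Section~\ref{sec:algo}.
\end{proof}

Both results rest on the next two theorems. They are proved in Sections~\ref{sec:u} and~\ref{sec:any}, respectively.

\begin{theorem}\label{thm:build}
Let $\alpha>1$ be a real number that is not an integer and let $s\ge1$. There is a rational $\delta$ with $0<\delta\le\frac1{40s}$ that has the following property.
Let $\rho,\tau$ be rationals with $|\rho-\alpha|\le\delta$ and $0<\tau\le\delta$. Let $G$ be a rational $(s+1)\times(s+1)$ matrix whose entries differ by at most $\delta$ from those of $\mathrm{diag}(1,0,\dots,0)$. Define
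$$(t_n,v_{n,1},\dots,v_{n,s})^T=G^n(1,0,\dots,0)^T\qquad\text{and}\qquad\rho_n=\rho+\tau\,\frac{v_{n,1}}{t_n}.$$
Then $t_n>0$, and some primitive morphism over at most $s+4K(\alpha)+1$ letters has a fixed point $\uu$ such that
$$E(\uu)=\sup_{n\ge0}\rho_n\qquad\text{and}\qquad E^*(\uu)=\limsup_{n\to\infty}\rho_n.$$
Moreover, $\uu$ is $\alpha$-free if and only if $\rho_n<\alpha$ for all $n$. If $\alpha$ is rational, then $\delta$ and the morphism are computable.
\end{theorem}

\begin{theorem}\label{thm:families}
Let $\uu$ be an aperiodic fixed point of a primitive morphism over $k$ letters and let $\varepsilon>0$ be rational. One can compute a finite set $\mathcal F$ of rationals and finitely many pairs of positive LRS $(L_n),(P_n)$ such that:
\begin{enumerate}[label=(\alph*)]
\item The elements of $\mathcal F$ and the numbers $1+L_n/P_n$ are exponents of repetitions in $\uu$. Every exponent at least $1+\varepsilon$ of a repetition in $\uu$ is at most one of these numbers.
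\item Each pair satisfies a recurrence with characteristic polynomial $(X-1)\chi(X)$, where $\deg\chi=k$. This polynomial has a dominant root $\lambda>1$, and both $L_n/\lambda^n$ and $P_n/\lambda^n$ have positive limits.
\end{enumerate}
\end{theorem}

\subsection{Irrational cases}
The ratios given by Bernoulli's method may oscillate around their limit, and then their supremum is rational. We prevent this by adding a positive root $\mu$ to the recurrence.

\begin{theorem}\label{thm:irr}
Let $\alpha>1$ be algebraic of degree $d\ge2$. Some primitive morphism over at most $d+4K(\alpha)+1$ letters has a fixed point $\uu$ with $E(\uu)=E^*(\uu)=\alpha$.
\end{theorem}
\begin{proof}
Take $\delta$ from Theorem~\ref{thm:build} with $s=d$. Let $\alpha_1=\alpha,\alpha_2,\dots,\alpha_d$ be the conjugates of $\alpha$.
Choose a small rational $\tau\in(0,\delta]$, and then a rational $\rho<\alpha$ close to $\alpha$, such that the numbers $\gamma_i=(\alpha_i-\rho)/\tau$ satisfy
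$$0<\gamma_1\le\frac\delta2\qquad\text{and}\qquad\sum_{i\ge2}\frac1{|\gamma_i|}\le\frac\delta{18}.$$
Choose a rational $b$ with $\gamma_1\le b\le(1+\frac\delta2)\gamma_1$, so that $b\le\delta$. Set $\lambda_i=b/\gamma_i$ and $\mu=b\delta/6$. Then
$$1\le\lambda_1\le1+\frac\delta2\qquad\text{and}\qquad\sum_{i\ge2}|\lambda_i|\le\frac\mu3.$$
Consider the polynomials
$$D(z)=(1-\mu z)\prod_{i\ge2}(1-\lambda_iz),\qquad F(z)=(1-\lambda_1z)D(z)=1-\sum_{i=0}^df_iz^{i+1}.$$
The $f_i$ are rational, since the $\lambda_i$ are the conjugates of $\lambda_1$.
As $\mu+\sum_{i\ge2}|\lambda_i|\le b\delta/3$, the coefficient of $z^i$ in $D$ has modulus at most $(b\delta/3)^i$. Therefore
$$|f_0-1|\le\delta\qquad\text{and}\qquad|f_i|\le3(b\delta/3)^i\le b\delta^i\quad\text{for }i\ge1.$$

Write $1/F(z)=\sum_{n\ge0}t_nz^n$, with $t_n=0$ for $n<0$, and set $v_{n,i}=b\delta^{i-1}t_{n-i}$ for $1\le i\le d$. Then $t_0=1$, $v_{0,i}=0$, and
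$$t_{n+1}=f_0t_n+\sum_{i=1}^d\frac{f_i}{b\delta^{i-1}}\,v_{n,i},\qquad v_{n+1,1}=b\,t_n,\qquad v_{n+1,i+1}=\delta\,v_{n,i}.$$
The matrix $G$ of this system satisfies the hypothesis of Theorem~\ref{thm:build}.
Put $w_n=t_n-\lambda_1t_{n-1}$. Since $\tau b=(\alpha-\rho)\lambda_1$, we get
$$\rho_n=\rho+\tau b\,\frac{t_{n-1}}{t_n}=\alpha-(\alpha-\rho)\frac{w_n}{t_n}.$$

It remains to estimate $w_n$, which is the coefficient of $z^n$ in $1/D(z)$.
Write $\prod_{i\ge2}(1-\lambda_iz)^{-1}=\sum_mh_mz^m$. Then $h_0=1$ and $|h_m|\le(\mu/3)^m$. Thus
$$w_n=\mu^n\sum_{m=0}^nh_m\mu^{-m}\in\left[\tfrac12\mu^n,\tfrac32\mu^n\right].$$
In particular $t_n\ge1$ by induction, and $w_n/t_n$ is positive and tends to 0.
So $\rho_n<\alpha$ for all $n$ and $\rho_n\to\alpha$. Theorem~\ref{thm:build} concludes the proof.
\end{proof}

\subsection{Rational cases}
\begin{theorem}\label{thm:rat}
Let $\alpha>1$ be a rational that is not an integer and let $(a_n)$ be an LRS of order $s$. One can compute a primitive morphism over at most $s+4K(\alpha)+1$ letters with a fixed point $\uu$ such that $E^*(\uu)=\alpha$ and
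\begin{enumerate}[label=(\alph*)]
\item $\uu$ is $\alpha^+$-free if and only if $a_n\ge0$ for all $n$;
\item $\uu$ is $\alpha$-free if and only if $a_n>0$ for all $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\delta$ from Theorem~\ref{thm:build}. Let $\vec a_n=(a_n,\dots,a_{n+s-1})^T$ and let $C$ be the companion matrix, so that $\vec a_{n+1}=C\vec a_n$.
Choose a rational $\varepsilon>0$ so small that $|\varepsilon a_0|\le1$ and that the matrix
$$G=\begin{pmatrix}1&0\\ \varepsilon\vec a_0-\varepsilon^2\vec a_1&\varepsilon C\end{pmatrix}$$
satisfies the hypothesis of Theorem~\ref{thm:build}.
By induction, $t_n=1$ and $(v_{n,1},\dots,v_{n,s})^T=\varepsilon\vec a_0-\varepsilon^{n+1}\vec a_n$.
With $\tau=\delta$ and $\rho=\alpha-\delta\varepsilon a_0$, we obtain
$$\rho_n=\alpha-\delta\varepsilon^{n+1}a_n.$$
The entries of $\varepsilon C$ have modulus at most $\frac1{40s}$, so $\rho_n\to\alpha$. All the claims now follow from Theorem~\ref{thm:build}.
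\end{proof}

\begin{remark}
An algorithm for $\frac52^+$-freeness over 15 letters would thus decide the Positivity Problem at order 6.
Also, applying Theorem~\ref{thm:rat} to $(a_n^2)$ gives a word with critical exponent $\alpha$, and this exponent is attained if and only if $(a_n)$ has a zero. Deciding the latter is the Skolem Problem.
\end{remark}

\subsection{Algorithms}\label{sec:algo}
We finish the proof of Theorem~\ref{thm:decide}.
It is decidable whether $\uu$ is eventually periodic~\cite{HL,Pa}, and in that case $E(\uu)=\infty$. So we assume that $\uu$ is aperiodic.

\begin{proof}[Proof of the reductions in item (a)]
Apply Theorem~\ref{thm:families} with $\varepsilon=\alpha-1$, and let $q$ be the denominator of $\alpha$.
The word $\uu$ is $\alpha^+$-free if and only if no element of $\mathcal F$ exceeds $\alpha$ and, for every pair, the LRS
\begin{equation}\label{eq:test}
q(\alpha-1)P_n-qL_n
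\end{equation}
is non-negative. These finitely many conditions are merged into one instance by interleaving.
For $\alpha$-freeness, we require that the elements of $\mathcal F$ are less than $\alpha$ and we subtract 1 from~\eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of item (c)]
The sequences just tested satisfy the recurrence with polynomial $(X-1)\chi(X)$, which has degree at most 6.
If the coefficient $c$ in~\eqref{eq:closed} is not zero, then the sign of the sequence is constant from a computable index on.
If $c=0$, then $\lambda$ is not a root of the minimal recurrence of the sequence. This recurrence then has order at most 5, and~\cite{OW} applies.
\end{proof}

\begin{proof}[Proof of the reduction in item (b)]
Any $k+1$ consecutive letters contain a repetition with exponent at least $1+\frac1k$.
So we apply Theorem~\ref{thm:families} with $\varepsilon=\frac1k$, and it suffices to compute $\sup_nL_n/P_n$ for each pair.

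By~\eqref{eq:closed}, the ratio $L_n/P_n$ converges at a computable rate to a computable algebraic number $\xi$.
Let $\Phi\in\mathbb Z[X]$ be a minimal polynomial of $\xi$, with its sign chosen so that $\Phi'(\xi)<0$.
For $n$ beyond a computable index, $L_n/P_n\le\xi$ holds if and only if $P_n^{\deg\Phi}\,\Phi(L_n/P_n)\ge0$, and this expression is an LRS.
So one query to the Positivity Problem and a finite check tell us whether the supremum is $\xi$.
If it is not, we search for a term greater than $\xi$. Beyond a computable index all terms are smaller than that one, so the supremum is a maximum over a known finite set.
\end{proof}

\section{The critical exponent of the constructed word}\label{sec:u}
This section proves Theorem~\ref{thm:build}.
We plant one repetition $W$ in every block. A few sparse letters control the lengths of the words $\theta^n(W)$, and the remaining letters keep all other repetitions small.

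\subsection{The infinite word $\uu$}
\subsubsection{Parameters}
Let $j=\lfloor\alpha\rfloor$, $K=K(\alpha)$, and $\kappa=\RT(K)-1$. Then $\kappa\le1$ and $\kappa<\alpha-1$.
Fix an integer $g$ so large that $\eta=1/g$ satisfies
\begin{equation}\label{eq:eta}
2\eta\le\alpha-j\le1-2\eta\qquad\text{and}\qquad1+\frac{1+\eta}{1-\eta}(\kappa+3\eta)<\alpha-\eta.
\end{equation}
In particular $\eta\le\frac14$. We set $\delta=\eta^2/(40s^2)$ and take $\rho,\tau,G$ as in the theorem.

For all $n$ and $i$, we have
\begin{equation}\label{eq:tv}
|v_{n,i}|\le2\delta t_n\qquad\text{and}\qquad t_{n+1}\ge\tfrac34t_n>0.
\end{equation}
Indeed, the first inequality holds for $n=0$. If it holds for $n$, then both $|t_{n+1}-t_n|$ and $|v_{n+1,i}|$ are at most $(\delta+2s\delta^2)t_n\le\frac32\delta t_n$, and the claim follows by induction.
Consequently,
\begin{equation}\label{eq:rho}
\eta\le\rho-j\le1-\eta\qquad\text{and}\qquad|\rho_n-\alpha|\le\delta+2\delta^2\le\eta.
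\end{equation}

The alphabet has $k=4K+s+1$ letters. There are $s+1$ \emph{data letters} $x_0,\dots,x_s$. The other letters are \emph{plain letters}: they are the triples formed by a \emph{colour} in $\{1,\dots,K\}$, a \emph{bit} in $\{0,1\}$, and a \emph{side} in $\{1,2\}$.

Let $Q$ be a multiple of the denominators of $\rho$, $\tau$, and the entries of $G$. Set
$$N=4g(j+3)Q,\qquad h=\lceil\log_2((4k+6)N)\rceil,\qquad H=2h+4.$$
Since $H=O(\log Q)$, we can choose $Q$ so large that
\begin{equation}\label{eq:H}
2H\le\eta^2Q.
\end{equation}

\subsubsection{The morphism}
For every letter $y$, we set
$$\theta(y)=S_y\,U\,W\,T_y,\qquad\text{where}\quad W=(RR')^jR.$$
The $2k+3$ words $S_y$, $T_y$, $U$, $R$, $R'$ are called \emph{segments}. We define them in four steps.
To a word $w$, we associate the row vector
$$\pr w=\bigl(|w|,\ |w|_{x_1}-|w|_{x_0},\ \dots,\ |w|_{x_s}-|w|_{x_0}\bigr).$$

\paragraph{Lengths and data letters.}
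The segments $U$ and $T_y$ have length $Q$ and contain no data letter.
The segment $R$ has length $(\rho-j)Q$, and its data letters are $\tau Q$ copies of $x_1$.
The segment $R'$ has length $(j+1-\rho)Q$, and its data letters are $\tau Q$ copies of each $x_i$ with $i\ne1$. Thus
\begin{equation}\label{eq:W}
\pr{RR'}=(Q,0,\dots,0),\qquad\pr W=(\rho Q,\tau Q,0,\dots,0),
\end{equation}
and $|UWT_y|=(\rho+2)Q\le\eta N/4$.

Consider the integer vector $(\ell,d_1,\dots,d_s)=N\pr yG-\pr{UWT_y}$ and let $D=\max_i|d_i|$.
The entries of $\pr yG$ differ by at most $(s+1)\delta$ from those of $(1,0,\dots,0)$. So $N/2\le\ell\le2N$ and $D\le(s+2)\delta N$.
The segment $S_y$ has length $\ell$ and contains $D$ copies of $x_0$ and $D+d_i$ copies of $x_i$ for $1\le i\le s$. This ensures that
\begin{equation}\label{eq:G}
\pr{\theta(y)}=N\pr yG\qquad\text{for every letter }y.
\end{equation}

Every segment has length between $\eta Q\ge H$ and $2N$.
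The number of data letters is at most $(2s+1)D\le9s^2\delta N$ in $S_y$, and at most $s\delta Q$ in $R$ and in $R'$. In each case, this is at most $\eta/3$ times the length of the segment.
Since $(g+1)c+g\le3gc$ for $c\ge1$, we can place the data letters so that each one is immediately preceded and followed by at least $g$ plain letters of its segment.

\paragraph{Sides.}
The plain letters of $S_y$ and $R$ have side 1. Those of $U$, $R'$, and $T_y$ have side 2. So the sides of consecutive segments alternate in any product of words $\theta(y)$.

\paragraph{Colours.}
Fix an $\RT(K)^+$-free word of length $2N$ over $\{1,\dots,K\}$ that starts with 1. In every segment, the colours of the plain letters spell a prefix of this word.

\paragraph{Bits.}
The segments have total length at most $(4k+6)N\le2^h$.
We first let the bits of their plain letters spell pairwise disjoint occurrences of factors in a de Bruijn word of order $h$.
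Then we overwrite some of the first and last bits:
\begin{enumerate}[label=(B\arabic*)]
\item If $y$ is plain, then the first bit of $S_y$ and the last bit of $T_y$ are equal to the bit of $y$.\label{B1}
\item The first and last bits of $R'$ are 1. The last bit of $U$ and the first bits of $R$ and of every $T_y$ are 0.\label{B2}
\end{enumerate}

Let $y_0$ be the letter with colour 1, bit 0, and side 1. It is the first letter of both $\theta(y_0)$ and $R$. We define $\uu=\theta^\omega(y_0)$.
Since $y_0$ occurs in every $\theta(y)$, the restriction of $\theta$ to the letters occurring in $\uu$ is primitive.
All the choices above are effective when $\alpha$ is rational.

By~\eqref{eq:G}, every word $w$ satisfies
\begin{equation}\label{eq:len}
|\theta^n(w)|=N^n\pr w\,(t_n,v_{n,1},\dots,v_{n,s})^T.
\end{equation}
Using~\eqref{eq:tv} and $2s\delta\le\eta$, we deduce that
\begin{equation}\label{eq:weights}
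(1-\eta)N^nt_n\,|w|\le|\theta^n(w)|\le(1+\eta)N^nt_n\,|w|.
\end{equation}

\subsubsection{Synchronization points in $\uu$}
The word $\uu$ is cut into blocks and each block is cut into segments. An occurrence of a segment always refers to this decomposition.
Segments start and end with plain letters, so a cut between segments is exactly a place where two adjacent plain letters have different sides.

\begin{lemma}\label{lem:sync}
Let $w$ be a factor of length $H$ of a segment $X$. Every occurrence of $w$ in $\uu$ lies in an occurrence of $X$, at the same offset.
\end{lemma}
\begin{proof}
All plain letters of $w$ have the same side, so every occurrence of $w$ lies in one segment.
Data letters are never adjacent, so $w$ contains at least $h+2$ plain letters.
Those numbered $2$ to $h+1$ are neither first nor last in their segment, so their bits were not overwritten.
These $h$ bits occur only once in the de Bruijn word. They determine the segment and the offset.
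\end{proof}

In particular, for $y\ne y'$, the common prefix and the common suffix of $\theta(y)$ and $\theta(y')$ are shorter than $H$. So the image of a finite repeat is finite, and~\eqref{eq:image} holds with $C=H$.

\subsection{Bispecial factors in $\uu$}
A repeat is \emph{initial} if it does not contain $H$ consecutive positions of an occurrence of any $S_y$.

\begin{lemma}\label{lem:descent}
Every repeat in $\uu$ is the $n$-th image of an initial repeat for some $n\ge0$.
\end{lemma}
\begin{proof}
Suppose that a repeat with period $P$ contains $H$ consecutive positions of $S_y$.
By Lemma~\ref{lem:sync}, the segment $S_y$ occurs again $P$ positions later. So two blocks coming from the letter $y$ start at distance $P$.
By Lemma~\ref{lem:pre}, the repeat is the image of a repeat with a smaller period. We conclude by induction on the period.
\end{proof}

Let $1\le c\le j$. In every block, $W$ gives a repeat with root $(RR')^c$ and border $(RR')^{j-c}R$.
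Indeed, the two occurrences of this border are preceded by the last letters of $U$ and $R'$, and followed by the first letters of $R'$ and $T_y$. By~\ref{B2}, the letters in each pair have different bits.
We call it a \emph{planted repeat of type $c$}.

\begin{lemma}\label{lem:initial}
An initial repeat with border $e$ and period $P$ is planted or satisfies $|e|\le(\kappa+2\eta)P$.
\end{lemma}
\begin{proof}
We distinguish three ranges for $P$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $P\ge N/2$. The repeat is initial, so it contains no complete segment $S_y$ and
$$|e|\le\eta N/4+2H\le\eta N/2\le\eta P.$$

\item Suppose that $\eta Q\le P<N/2$. If $|e|<2H$, then $|e|\le\eta P$ by~\eqref{eq:H}.
Otherwise the repeat contains $H$ consecutive positions of some segment $X$, which is not an $S_y$. By Lemma~\ref{lem:sync}, $X$ occurs again $P$ positions later.
Occurrences of $X$ in different blocks are separated by some $S_y$, which has length at least $N/2$. So these two occurrences are in the same block.
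Hence $X\in\{R,R'\}$ and $P=cQ$ with $1\le c\le j$. The repeat meets the planted repeat of type $c$ in this block, so the two are equal.

\item Suppose that $P<\eta Q$. Let $m$ be the number of plain letters in $e$. We claim that $m\le\kappa P$, and we may assume that $m\ge1$.

Cuts between segments are at distance at least $\eta Q$, so $e$ contains no such cut. Thus each of the two occurrences of $e$ lies in one segment, and these segments have the same side.
If they were different occurrences of segments, a whole segment would lie between them and $P$ would exceed $\eta Q$. So the entire repetition lies in one segment.
Erasing its data letters and keeping only the colours gives a repetition in an $\RT(K)^+$-free word, with period at most $P$ and with length exceeding the period by $m$. This proves the claim.

If $e$ contains no data letter, we are done. Otherwise, two data letters are at distance $P$, so $P>g$. The number of data letters in $e$ is then at most $1+m/g\le\eta P+\eta\kappa P\le2\eta P$.\qedhere
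\end{enumerate}
\end{proof}

\subsection{The critical exponent of $\uu$}
\begin{lemma}\label{lem:planted}
The $n$-th image of a planted repeat of type $c$ has period $cQN^nt_n$ and exponent $\rho_n/c$.
\end{lemma}
\begin{proof}
The two letters preceding the occurrences of the border are plain and have different bits, and so do the two letters following them.
By~\ref{B1}, this property passes to the image, and no letter is added on either side. So the $n$-th image has border $\theta^n(e)$, and its exponent is $|\theta^n(W)|/|\theta^n((RR')^c)|$.
By~\eqref{eq:W} and~\eqref{eq:len}, the numerator is $QN^n(\rho t_n+\tau v_{n,1})$ and the denominator is $cQN^nt_n$.
\end{proof}

\begin{lemma}\label{lem:others}
If an initial repeat is not planted, then for all $n\ge0$ its $n$-th image has exponent less than $\alpha-\eta$.
\end{lemma}
\begin{proof}
By~\eqref{eq:tv} and~\eqref{eq:weights},
$$\sum_{i<n}\Lambda_i\le(1+\eta)N^nt_n\sum_{i\ge1}\Bigl(\frac4{3N}\Bigr)^i\le(1+\eta)N^nt_n\cdot\frac2N.$$
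Then~\eqref{eq:image} and~\eqref{eq:weights} give
$$|e_n|\le(1+\eta)N^nt_n\Bigl(|e|+\frac{4H}N\Bigr)\qquad\text{and}\qquad P_n\ge(1-\eta)N^nt_nP.$$
We have $4H/N\le\eta\le\eta P$ by~\eqref{eq:H}. So Lemma~\ref{lem:initial} yields
$$\frac{|e_n|}{P_n}\le\frac{1+\eta}{1-\eta}(\kappa+3\eta),$$
and we conclude by~\eqref{eq:eta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:build}]
By~\eqref{eq:rho}, we have $\rho_n\ge\alpha-\eta$, and $\rho_n/c\le(\alpha+\eta)/2<\alpha-\eta$ for $c\ge2$.
So, by Lemmas~\ref{lem:descent}, \ref{lem:planted}, and~\ref{lem:others}, the repeats with exponent at least $\alpha-\eta$ are exactly the iterated images of the planted repeats of type 1.
The $n$-th image has exponent $\rho_n$ and period $QN^nt_n$, which tends to infinity by~\eqref{eq:tv}.
The formulas for $E(\uu)$ and $E^*(\uu)$ and the criterion for $\alpha$-freeness follow.
\end{proof}

\section{The critical exponent of an arbitrary fixed point}\label{sec:any}
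This section proves Theorem~\ref{thm:families}. The argument is an effective form, for primitive morphisms, of the descriptions in~\cite{Kr07,Kl,DOO}.

We replace the morphism by a computable power $\theta$ such that $|\theta(y)|\ge2$ for all $y$, its incidence matrix $M$ is positive, and it has a bi-infinite fixed point $\xx$ with the same factors as $\uu$.
The factors of any given length can be listed.
Since $\xx$ is uniformly recurrent and not periodic, all its repeats are finite.
Let $\Lambda=\Lambda_1$. We use Moss\'e's recognizability theorem, with the computable constant of Durand and Leroy.

\begin{theorem}[\cite{Mo,DL}]\label{thm:mosse}
One can compute $L\ge1$ with the following property. If the factors of $\xx$ of length $2L+1$ centred at $f(i)$ and at $m$ are equal, then $m=f(i')$ for some $i'$ such that $x_{i'}=x_i$.
\end{theorem}

\subsection{Bispecial factors in $\xx$}
Set $C=L+\Lambda$ and $L'=2L+(L+1)\Lambda$.
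A repeat is \emph{long} if $|e|\ge L$, and it is a \emph{seed} if $L\le|e|<L'$.
Its \emph{context} consists of the four words of length $C$ that precede and follow the two occurrences of $e$.

\begin{lemma}\label{lem:context}
The image of a long repeat is long and has border $p\,\theta(e)\,p'$ with $|p|,|p'|<C$. The words $p$, $p'$ and the context of the image depend only on the context of the repeat.
\end{lemma}
\begin{proof}
Let the repeat be $[a,b)$ with period $P$, and let $P'$ be the period of its image. Note that $|\theta(e)|\ge2L$.
If $|p'|>L$, then the factors of length $2L+1$ centred at $f(b)$ and $f(b)+P'=f(b+P)$ are equal. Theorem~\ref{thm:mosse} gives $x_b=x_{b+P}$, which contradicts maximality.

If $|p|\ge C$, then the theorem gives $f(a-1)+P'=f(i')$ with $x_{i'}=x_{a-1}$. So $f(i'+1)=f(a)+P'=f(a+P)$ and $x_{a-1}=x_{a-1+P}$, again a contradiction.

Finally, the images under $\theta$ of the four context words have length at least $2C$. So they contain $p$, $p'$, and the new context.
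\end{proof}

\begin{lemma}\label{lem:seed}
Every long repeat is the $n$-th image of a seed for some $n\ge0$. If the seed has period $P$, then all its iterated images have exponent at most $1+\Lambda(L'+2C)/P$.
\end{lemma}
\begin{proof}
A repeat with $|e|\ge L'$ contains the factors of length $2L+1$ centred at the starts of $L$ consecutive blocks.
By Theorem~\ref{thm:mosse}, shifting these blocks by the period gives consecutive blocks that come from the same $L$ letters.
By Lemma~\ref{lem:pre}, the repeat is the image of a long repeat with a smaller period. The first claim follows by induction.

Since $\Lambda_{i+1}\ge2\Lambda_i$, we have $\sum_{i<n}\Lambda_i\le\Lambda_n$.
Since $M$ is positive, $|\theta^n(y)|\ge\Lambda_{n-1}\ge\Lambda_n/\Lambda$ for every $y$ and $n\ge1$.
So~\eqref{eq:image} gives $|e_n|\le(L'+2C)\Lambda_n$ and $P_n\ge P\Lambda_n/\Lambda$ for all $n\ge0$.
\end{proof}

\subsection{The lengths of the bispecial factors in $\xx$}
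\begin{proof}[Proof of Theorem~\ref{thm:families}]
Consider a repeat with exponent at least $1+\varepsilon$.
If it is not long, then its period is less than $L/\varepsilon$.
If it is long, then by Lemma~\ref{lem:seed} it is an iterated image of a seed with period at most $\Lambda(L'+2C)/\varepsilon$.
By listing the factors of a bounded length, we find the borders, roots, and contexts of all repeats that are not long and of all seeds within these bounds on the period.
We put the exponents of the former into $\mathcal F$.

Fix one of the seeds. By Lemma~\ref{lem:context}, the contexts of its successive images are periodic from some index $n_0$ on, with some period $\pi$, and both numbers are computable.
We put the exponents of the images of index less than $n_0$ into $\mathcal F$.

Now fix $0\le i<\pi$. Let $\vec e_n$ and $\vec r_n$ be the Parikh vectors of the border and of the root of the image of index $n_0+i+\pi n$. By Lemma~\ref{lem:context}, there is a computable vector $\vec c$ such that
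$$\vec e_{n+1}=M^\pi\vec e_n+\vec c\qquad\text{and}\qquad\vec r_{n+1}=M^\pi\vec r_n.$$
Let $L_n$ and $P_n$ be the sums of the entries of $\vec e_n$ and $\vec r_n$. These pairs, together with $\mathcal F$, satisfy item (a).

Let $\chi$ be the characteristic polynomial of $M^\pi$. By the Cayley--Hamilton theorem, both sequences satisfy the recurrence with polynomial $(X-1)\chi(X)$.
By the Perron--Frobenius theorem, this polynomial has a dominant root $\lambda\ge2$. The limits of $L_n/\lambda^n$ and $P_n/\lambda^n$ exist by~\eqref{eq:closed}, and they are positive because $\vec e_n\ge M^{\pi n}\vec e_0$ and $\vec r_n=M^{\pi n}\vec r_0$ with $\vec e_0,\vec r_0$ non-negative and non-zero. This proves item (b).
\end{proof}

\end{document}
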